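# A Criterion for the Universality of Tsallis Statistics in Reversible Fractal Kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract**

Tsallis q-statistics is often regarded as the statistical counterpart of fractal dynamics. In this study we determine when the correspondence holds for reversible Markov kinetics in a medium of mass dimension $D$. A q-Gaussian with $q>1$ can attract the propagator only if $q=(3+D)/(1+D)$ and the mass-radius function is regularly varying. In every medium without atoms, these conditions are also sufficient for such a kinetics to exist. The spreading is then ballistic, and $q_{rel}=2/(3-q_{stat})$. If the attraction is uniform over all starting points, $D$ is an integer. If the propagator is exactly q-Gaussian from every point of a medium without atoms, the medium is a Euclidean space or a round sphere. No self-similarity and no particular form of the generator is assumed.

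## 1. Introduction

The Gaussian law is universal because it attracts many different dynamics. A similar role has been proposed, for complex systems, for the q-Gaussian laws of Tsallis [2]. Pavlos et al. [1] fitted q-Gaussians to the first differences of eighteen physiological, geophysical and space plasma signals, and found indices between 1.26 and 2.49. They concluded that Tsallis statistics and fractal dynamics are universal and describe the same reality. Their main theoretical link is the identification of a Lévy law of index $\gamma$ with the q-Gaussian of index $q=(3+\gamma)/(1+\gamma)$. That identification compares only the tails of the two laws (Prato and Tsallis [3]). It does not tell which q-Gaussians can be limit laws, or in which media.

Relations between $q$ and a fractal dimension have since been proposed by Megías, Golmankhaneh and Deppman [4] and by Sotolongo-Costa, Weberszpil and Mora-Ramos [5]. They rest on continuum approximations or closure assumptions, and they are not limit theorems.

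The closest rigorous results are of two kinds. Chen and Kumagai [6] showed that stable-like processes on $D$-dimensional sets have kernels comparable to $t^{-D/\gamma}(1+d/t^{1/\gamma})^{-D-\gamma}$. Grigor'yan and Kumagai [7] showed, under mild geometric assumptions, that every non-local self-similar kernel is of this type. Thus a continuum of Tsallis indices $q=1+2/(D+\gamma)$ occurs *up to constant factors*. On the other side, Carron and Tewodrose [8] proved that a space with an exactly Gaussian kernel, the case $q=1$, is Euclidean. They also treated the spherical heat kernel, and Gordina and Wang [9] treated SU(2). These rigidity theorems prescribe the kernel completely, including its time dependence. Related generating functions of orthogonal polynomials were classified, under technical assumptions, by Demni [10].

Here we treat all $q>1$, leave the index and the width unknown, and require only convergence from a single starting point. We prove that a single member of the continuum above survives as a limit law, and we characterize the media in which it does.

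In section (2) we present the setting and derive a differential equation for q-Gaussian propagators. In section (3) we state and prove the results. In section (4) we compare them with the values reported in [1], and in section (5) we summarize.

## 2. Theoretical Concepts

### 2.1 Fractal media and reversible kinetics

A *medium* is a complete separable metric space $(X,d)$ with a Borel measure $\mu$ that is finite on balls. We fix a source $o\in X$ and put $V(r)=\mu\{x:d(o,x)\le r\}$. The medium has *mass dimension* $D>0$ if

$$c\,r^D\le V(r)\le C\,r^D\qquad (r\ge r_0). \tag{1}$$

We write $\asymp$ for such two-sided bounds, and $c,C$ denote positive constants. The function $V$ is *regularly varying* if

$$V(yr)/V(r)\to y^D\qquad (r\to\infty)\quad\text{for every }y>0. \tag{2}$$

A *reversible kinetics* is a family of measurable kernels $p_t(x,y)=p_t(y,x)\ge0$, $t>0$, such that for all points and times

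$$\int p_t(x,y)\,d\mu(y)=1,\qquad \int p_t(x,z)p_s(z,y)\,d\mu(z)=p_{t+s}(x,y). \tag{3}$$

This includes symmetric Lévy flights, diffusions and jump processes on fractals, and reversible Markov walks on graphs in continuous time.

### 2.2 The q-Gaussian attractor

Throughout, $q>1$ and $a=1/(q-1)$. Let $\nu$ be the image of $\mu$ under $w=d(o,x)^2$. The q-Gaussian of squared width $\tau$ is

$$Q_\tau(w)=\frac{(\tau+w)^{-a}}{M(\tau)},\qquad M(\tau)=\int(\tau+w)^{-a}d\nu(w). \tag{4}$$

Its peak is $1/\Phi(\tau)$, where $\Phi(\tau)=\int(1+w/\tau)^{-a}d\nu$. The function $M$ is an iterated Laplace transform of $\nu$, so it determines $\nu$. Under (1), $M$ is finite exactly when $2a>D$, and then $\Phi(\tau)\asymp\tau^{D/2}$ for large $\tau$.

We call the q-Gaussian an *attractor* of the kinetics if $M$ is finite and, for some function $\tau(t)\to\infty$,

$$\sup_x\frac{|p_t(o,x)-Q_{\tau(t)}(d(o,x)^2)|}{Q_{\tau(t)}(0)}\to0\qquad(t\to\infty). \tag{5}$$

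This is the usual form of a local limit theorem.

We shall use the following *compactness property*. Suppose $\nu_n[0,w]\le C\max(w,\varepsilon_n)^{D/2}$, with $\varepsilon_n\to0$ and $D<2a$. Then a subsequence converges vaguely. Along it, the integrals of $(\sigma+w)^{-a}$ and of $(\sigma+w)^{-a}(\sigma'+w)^{-a}$ converge, locally uniformly in $\sigma,\sigma'>0$. The reason is that the region $w>L$ contributes only $O(L^{D/2-a})$.

### 2.3 Kinetics in non-integer dimension

The radial form of Tarasov's fractal medium [11] is the half-line with measure $r^{D-1}dr$. Its Bessel diffusion, reflected at 0 when $D<2$, has a symmetric Markov kernel. From the origin, this kernel equals $2(4s)^{-D/2}e^{-r^2/4s}/\Gamma(D/2)$.

We average it over $s$ with the densities $\eta_t(s)=t(4\pi)^{-1/2}s^{-3/2}e^{-t^2/4s}$, which satisfy $\eta_t*\eta_{t'}=\eta_{t+t'}$. The result is a reversible kinetics $P_t(r,r')$ with

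$$P_t(0,r)=\frac{c_D\,t}{(t^2+r^2)^{(D+1)/2}},\qquad c_D=\frac{2\Gamma(\frac{D+1}{2})}{\sqrt\pi\,\Gamma(\frac D2)}. \tag{6}$$

This is the Poisson kernel of Muckenhoupt and Stein [12]. It is a q-Gaussian with $q=(3+D)/(1+D)$, so every index $1<q<3$ occurs.

### 2.4 The consistency relation

Put $f_t=Q_{\tau(t)}$ and $F(t)=f_t(0)$. If the propagator from $o$ equals $f_t$ at all times, then (3) with $x=y=o$ gives

$$\int f_tf_s\,d\nu=F(t+s)\qquad(t,s>0). \tag{7}$$

We call a pair $(\nu,\tau)$ *consistent* if $\nu\ne0$, $\nu(\{0\})=0$, $M$ is finite and (7) holds. For such a pair put $u=1/\tau$ and $B(t)=1/M(\tau(t))$, so that $F=B\tau^{-a}$. Dividing (7) by $F(t)$ gives

$$Z(t,s):=\frac{F(t+s)}{F(t)}=\int(1+u(t)w)^{-a}f_s(w)\,d\nu<1. \tag{8}$$

**a. Regularity.** By (8), $F$ is strictly decreasing. By (7), the kernel $F(t+s)$ is positive semidefinite. Hence $\log F$ is monotone and midpoint convex, and so continuous.

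The Bernstein–Widder theorem [13] states that a continuous function for which $F(t+s)$ is positive semidefinite is the Laplace transform of a positive measure $m$. Since $F$ decreases, $m$ is carried by $[0,\infty)$. Thus $F$ is analytic and $F'<0$. From $F=1/\Phi(\tau)$ and $\Phi'>0$, the function $\tau$ is analytic and $\tau'>0$. We put

$$\Lambda=-F'/F,\qquad \varphi=B'/B=a\tau'/\tau-\Lambda.$$

**b. Short and long times.** As $s\to0$ we have $Z\to1$. If $\tau(0+)$ were positive, the integral in (8) would have a limit below 1. Hence $\tau(0+)=0$ and $F(0+)=\infty$.

If $\tau(\infty)$ were finite, $F$ would have a positive limit. Then $Z\to1$ as $t\to\infty$, which again contradicts (8). Hence $\tau(\infty)=\infty$, and (8) now gives $Z\to1$ as $t\to\infty$.

Since $F(0+)=\infty$, the measure $m$ is not a point mass, so $\Lambda'<0$. Therefore $\Lambda$ decreases from $\infty$ to $0$.

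**c. A differential equation.** Let

$$K(u,\sigma)=\int(1+uw)^{-a}(\sigma+w)^{-a}d\nu,\qquad I_j=\int w^j(1+uw)^{-a-1}(\sigma+w)^{-a-1}d\nu.$$

Then $K=\sigma I_0+(1+u\sigma)I_1+uI_2$, $K_u=-a(\sigma I_1+I_2)$, $K_\sigma=-a(I_0+uI_1)$ and $K_{u\sigma}=a^2I_1$. These give an equation of Euler–Poisson–Darboux type:

$$(1-u\sigma)K_{u\sigma}=a\,(aK+uK_u+\sigma K_\sigma). \tag{9}$$

By (8), $K(u(t),\tau(s))=Z(t,s)/B(s)$. Substituting this in (9) and multiplying by $B(s)u'(t)\tau'(s)$, we obtain

$$(\partial_s-\varphi(s))Z_t=\tau(s)\,(\partial_s+\Lambda(s))\,Y,\qquad Y=u(t)Z_t+a\,u'(t)Z, \tag{10}$$

where $Z_t=\partial Z/\partial t$. The unknown measure $\nu$ has disappeared from this equation.

## 3. Theoretical expectations for Tsallis statistics in fractal media

### 3.1 The index and the dimension

**Theorem 1.** *Let $(\nu,\tau)$ be consistent.*

*(a) Then $q<3$. With $D=2a-1=(3-q)/(q-1)$, there are constants $b,k,c>0$ and $h\in\mathbb R$ such that, as $t\to0$ and $w\to0$,*

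$$\tau(t)\sim kt^2,\qquad B(t)=bt\,(1+ht+o(t)),\qquad \nu[0,w]\sim c\,w^{D/2}. \tag{11}$$

*Moreover, for all $t>0$,*

$$F''-2hF'=D(D+1)\,k\,uF. \tag{12}$$

*(b) If also $\nu[0,w]\asymp w^{D'/2}$ for all $w>0$, then $D'=D$, and exactly $\tau(t)=kt^2$ and $\nu[0,w]=cw^{D/2}$.*

In particular, an exactly q-Gaussian propagator from one point of zero mass fixes the local dimension at that point.

**Proof of (a).** Put $F_2=F''/F=\Lambda^2-\Lambda'$. For fixed $t$, the functions $Z$ and $Y$ are analytic at $s=0$, with

$$Z_t=-\Lambda'(t)s+\tfrac12F_2'(t)s^2+\dots,\qquad Y(t,0)=au'(t).$$

Define

$$H(t)=-\frac{F_2'(t)}{2\Lambda'(t)},\qquad \kappa(t)=\frac{au'(t)}{\Lambda'(t)}>0,\qquad \theta(s)=\frac{\tau(s)\Lambda(s)}{s}>0.$$

We divide (10) by $Z_t$ and use $\Lambda(s)\to\infty$. For each fixed $t$, as $s\to0$,

$$\varphi(s)=\frac1s+H(t)+O(s)+\theta(s)\,[\kappa(t)+o(1)]. \tag{13}$$

We also use the identity

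$$(F^{-1/a})'(s)=\frac{s\,\theta(s)}{a}\,B(s)^{-1/a}. \tag{14}$$

Its left side is integrable at 0, because $F^{-1/a}$ increases from 0.

Suppose first that $\kappa$ is constant. Since $u$ and $\Lambda$ vanish at infinity, $au=\kappa\Lambda$, and so $\theta=a/(\kappa s)$. Then (13) gives $\varphi=(1+a+o(1))/s$, that is $B=s^{1+a+o(1)}$. The right side of (14) is now $s^{-1-1/a+o(1)}$, which is not integrable. Hence $\kappa$ is not constant.

Subtract the equations (13) at two times where $\kappa$ differs. It follows that $\theta(s)$ has a finite limit $\theta_0\ge0$. Then $\varphi(s)-1/s$ tends to $H(t)+\theta_0\kappa(t)$. This quantity must therefore be a constant $h$, and the expansion of $B$ in (11) follows.

Multiplying $H+\theta_0\kappa=h$ by $-2\Lambda'$ and integrating, we get

$$F_2+2h\Lambda-2a\theta_0u=C_0.$$

As $t\to\infty$ this gives $\Lambda'\to-C_0$. Since $\Lambda\to0$, we have $C_0=0$, and so $F''-2hF'=2a\theta_0uF$. If $\theta_0$ were zero, $F$ would be bounded near 0. Hence $\theta_0>0$.

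The right side of (14) is thus asymptotic to $(\theta_0/a)b^{-1/a}s^{1-1/a}$. Its integrability forces $a>1/2$, that is $q<3$. Integration gives

$$\tau=B^{1/a}F^{-1/a}\sim ks^2,\qquad k=\theta_0/(2a-1).$$

This also proves (12).

Finally, $M(\tau)=1/B\sim\sqrt k/(b\sqrt\tau)$ as $\tau\to0$. Hence $\nu[0,w]\le2^a\Phi(w)\le Cw^{D/2}$ for $w\le1$. The compactness property applies to the measures $E\mapsto\varepsilon^{-D/2}\nu(\varepsilon E\cap[0,1])$ as $\varepsilon\to0$. Every limit has the transform $\sqrt k/(b\sqrt\sigma)$, so it is one fixed multiple of $w^{a-3/2}dw$. This proves the last relation in (11).

**Proof of (b).** By (11), $D'=D$, and so $M(\tau)\asymp\tau^{-1/2}$ for all $\tau$. By (8),

$$\frac{F(s)-F(s+t)}{F(s)}=B(t)J(s,\tau(t)),\qquad J(s,\sigma)=\int\frac{1-(1+u(s)w)^{-a}}{(\sigma+w)^a}\,d\nu. \tag{15}$$

Let $s\to\infty$ with $\sigma,\sigma'$ fixed. The region $\tau(s)<w\le L\tau(s)$, with $L$ a large constant, gives $J(s,\sigma)\ge c\sqrt{u(s)}$. The numerator is at most $au(s)w$, so

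$$|J(s,\sigma)-J(s,\sigma')|\le Cu(s)\int w(1+w)^{-a-1}d\nu=O(u(s)).$$

Thus $J(s,\sigma)/J(s,\sigma')\to1$.

The measure $m$ has no atom at 0, because $F(\infty)=0$. Its support reaches 0, because $\Lambda(\infty)=0$. Hence $F'(s+t)/F'(s)\to1$, locally uniformly in $t$. Taking the quotient of (15) at two times $t,t'$ gives $B(t)/B(t')=t/t'$. Therefore $B=bt$, $h=0$ and $\tau\asymp t^2$.

Put $\rho=(kt^2/\tau)^a$ and $x=\log t$. Then $F=bk^{-a}t^{-D}\rho$, and (12) becomes

$$\rho_{xx}=(2D+1)\rho_x+D(D+1)\,\rho\,(\rho^{1/a}-1). \tag{16}$$

The function $\rho$ is positive and bounded, and it tends to 1 as $x\to-\infty$.

If $\rho>1$ somewhere, there is a point where $\rho>1$ and $\rho_x>0$. By (16), $\rho$ is convex and increasing from there on, and so unbounded. If $\rho<1$ somewhere, the same argument makes $\rho$ concave and decreasing until it reaches 0. Both are impossible, so $\rho\equiv1$.

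Thus $\tau=kt^2$ and $M(\tau)=\sqrt k/(b\sqrt\tau)$, which determines $\nu$. ∎

### 3.2 The universality criterion

**Theorem 2.** *Let the medium have mass dimension $D$. If a reversible kinetics has a q-Gaussian attractor with $q>1$, then*

$$q=\frac{3+D}{1+D}\quad\text{and}\quad V\text{ is regularly varying}. \tag{17}$$

*Moreover, for every $t>0$, as $T\to\infty$,*

$$\frac{\tau(Tt)}{\tau(T)}\to t^2,\qquad \frac{p_{Tt}(o,o)}{p_T(o,o)}\to t^{-D}. \tag{18}$$

*Conversely, if (17) holds and $\mu$ has no atoms, some reversible kinetics on the medium has this attractor.*

**Proof of necessity.** In this proof $F(t)=p_t(o,o)$, and $p_t$, $Q_t$ stand for $p_t(o,\cdot)$, $Q_{\tau(t)}(d(o,\cdot)^2)$. The function $F(t)=\|p_{t/2}\|_2^2$ is non-increasing, since a symmetric Markov kernel contracts $L^2$. By (5),

$$F(t)\sim Q_t(o)\asymp\tau(t)^{-D/2}.$$

On the ball of radius $L\sqrt{\tau(t)}$, relations (1) and (5) give $\int|p_t-Q_t|\,d\mu\to0$. Outside this ball, $Q_t$ has mass $O(L^{D-2a})$. Both functions have total mass 1, so $\|p_t-Q_t\|_1\to0$. Therefore, as $t,s\to\infty$,

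$$\Big|F(t+s)-\int Q_tQ_s\,d\mu\Big|\le\|p_t-Q_t\|_1\|p_s\|_\infty+\|p_s-Q_s\|_\infty=o(F(s)). \tag{19}$$

Since $\int Q_t^2d\mu\ge c\,\tau(t)^{-D/2}$, we obtain $F(2t)\ge cF(t)$ for large $t$.

Take any sequence $T_n\to\infty$, and put

$$\tau_n=\tau(T_n),\qquad \nu_n(E)=\tau_n^{-D/2}\nu(\tau_nE),\qquad \sigma_n(t)=\tau(T_nt)/\tau_n.$$

For fixed $t$, both $\tau_n^{D/2}F(T_nt)$ and $\sigma_n(t)$ stay between positive constants for large $n$. By the compactness property and Helly's selection theorem, we may pass to a subsequence along which $\nu_n\to\nu_*$ and $\tau_n^{D/2}F(T_nt)\to F_*(t)$ for all $t>0$. The limit satisfies $\nu_*[0,w]\asymp w^{D/2}$ for all $w>0$.

Every limit point $\sigma$ of $\sigma_n(t)$ solves $\Phi_*(\sigma)=1/F_*(t)$, where $\Phi_*$ is formed from $\nu_*$. Since $\Phi_*$ is strictly increasing, $\sigma_n(t)$ converges to a limit $\sigma_*(t)$. By (19), the pair $(\nu_*,\sigma_*)$ is consistent.

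Theorem 1(b) now gives $D=2a-1$, which is the first part of (17). Since $\sigma_*(1)=1$, it also gives $\sigma_*(t)=t^2$ and $F_*(t)\propto t^{-D}$. The sequence $T_n$ was arbitrary, so (18) follows.

Given $r_n\to\infty$, the bound $F(2t)\ge cF(t)$ lets us choose $T_n$ with $r_n^2\le\tau_n\le Cr_n^2$. Along a subsequence, $\nu_n[0,w]\to c_*w^{D/2}$. This convergence is locally uniform, because the functions are monotone and the limit is continuous. Hence $V(yr_n)/V(r_n)\to y^D$, which proves (2).

**Proof of sufficiency.** Cut $X$ into consecutive shells of unit mass, ordered by distance from $o$ and splitting spheres where necessary. Cut the half-line of section 2.3 into intervals of unit mass in the same way. By the isomorphism theorem for non-atomic measures [14], each shell can be mapped onto the corresponding interval by a measure isomorphism. This gives a map $R:X\to[0,\infty)$, which we may take with $R(o)=0$.

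Then $p_t(x,y)=P_t(R(x),R(y))$ is a reversible kinetics, and

$$p_t(o,x)=c_Dt^{-D}\,(1+R(x)^2/t^2)^{-a}.$$

By (2), $R(x)^D\sim D\,V(d(o,x))$ at large distances. Choose $\tau(t)$ with $D\,V(\sqrt{\tau(t)})\sim t^D$. Then $R(x)/t-d(o,x)/\sqrt\tau\to0$ uniformly where $d(o,x)/\sqrt\tau$ is bounded. By (1), the first ratio is large wherever the second is. So the two profiles agree uniformly in the limit.

The peaks also agree. By (2) and the compactness property,

$$\Phi(\tau)/V(\sqrt\tau)\to D\int_0^\infty(1+r^2)^{-a}r^{D-1}dr=D/c_D.$$

This proves (5). ∎

**a. Log-periodic fractals.** On the unbounded middle-third Cantor set with source 0, $V$ is constant on each gap $[3^n,2\cdot3^n]$. On the unbounded Sierpinski gasket, with geodesic distance from the corner, $V(3\cdot2^n)/V(4\cdot2^n)=5/9$. This differs from $(3/4)^D$ for $D=\log_23$.

In both cases (2) fails. Thus no reversible kinetics has a q-Gaussian attractor from these sources, for any $q>1$.

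**b. The relaxation index.** With respect to $\mu$, the normalized autocorrelation of the observable $p_{T/2}(o,\cdot)$ at lag $yT$ is $F(T+yT)/F(T)$. By (18) it tends to $(1+y)^{-D}$. This is a q-exponential in $y$, with index

$$q_{rel}=1+\frac1D=\frac{2}{3-q_{stat}},\qquad q_{stat}=q. \tag{20}$$

### 3.3 Tsallis statistics from every source

We first treat the flat kernel. After an inversion of the averaging in section 2.3, this is the Gaussian situation of Carron and Tewodrose [8]. We give a short proof that needs no Dirichlet form.

**Lemma.** *Let $\mu$ have full support and let $2a=D+1>1$. Suppose that $k_t=ct\,(t^2+d^2)^{-a}$ satisfies the second equation in (3). Then $D$ is an integer and the medium is $\mathbb R^D$ with a multiple of Lebesgue measure.*

**Proof.** Rescale $\mu$ so that $k_t=\int g_s\,\eta_t(s)\,ds$, where $g_s=(4\pi s)^{-D/2}e^{-d^2/4s}$. Write $\circ$ for composition of kernels. Then

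$$\iint\eta_t(s)\eta_{t'}(s')\,[g_s\circ g_{s'}-g_{s+s'}]\,ds\,ds'=0\qquad\text{for all }t,t'>0.$$

This is a double Laplace transform in $1/s$ and $1/s'$. By uniqueness and continuity, $g_s\circ g_{s'}=g_{s+s'}$.

In particular $e^{-d^2/4s}$ is positive semidefinite for every $s$. By Schoenberg's theorem [15], this implies that $X$ embeds isometrically in a Hilbert space. Let $v=(x+y)/2$ with $x,y\in X$. The parallelogram law and $g_s\circ g_s=g_{2s}$ give

$$\int e^{-|z-v|^2/2s}d\mu(z)=(2\pi s)^{D/2}\qquad(s>0).$$

So the ball of radius $r$ about $v$ has mass $\omega_Dr^D$, where $\omega_D=\pi^{D/2}/\Gamma(1+D/2)$. Since $X$ is closed, $v\in X$. Hence $X$ is convex.

A fixed ball of $X$ contains at most $C\varepsilon^{-D}$ points that are $\varepsilon$-separated. So the affine hull of $X$ is some $\mathbb R^n$, in which $X$ has interior points. By analyticity in $v$, the last identity holds on all of $\mathbb R^n$. Letting $s\to0$ shows that $D=n$ and that $\mu$ is Lebesgue measure. ∎

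**Theorem 3.** *(a) Let $\mu$ have full support and no atoms. Suppose that a reversible kinetics has the form*

$$p_t(x,y)=B(t)\,(\tau(t)+d(x,y)^2)^{-a} \tag{21}$$

*for all $x,y,t$. Then $q=(n+3)/(n+1)$ for an integer $n\ge1$. Up to units of length, mass and time, there are only two cases. Either the medium is $\mathbb R^n$ with the Cauchy kernel, or it is the sphere $S^n$ with chordal distance, uniform measure and the Poisson kernel.*

*(b) Suppose that (1) holds about every point with the same constants, and that (5) holds uniformly for all pairs of points, with the same function $Q_{\tau(t)}$. Then $D$ is an integer, and every asymptotic cone of the medium is $\mathbb R^D$.*

**Proof of (a).** Theorem 1(a) applies at every point, with $D=2a-1$. The proof has four steps.

**a. The operator $\partial_t^2-2h\partial_t$ is local in $w$.** Fix $x,y$ and put $w_0=d(x,y)^2$. Let $G_s=\sum_jc_jf_{t_j+s}$ be a finite combination such that $G_0$ and its first two $w$-derivatives vanish at $w_0$. Then $g(z)=G_0(d(z,y)^2)$ satisfies $|g(z)|\le C\min(1,r^3)$, where $r=d(x,z)$. By (3),

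$$G_s(w_0)=B(s)\int g(z)\,(\tau(s)+r^2)^{-a}d\mu(z).$$

By (11), small balls about $x$ have mass $O(r^{2a-1})$. So $I=\int g\,r^{-2a}d\mu$ converges absolutely. Replacing $\tau(s)$ by 0 changes the integral by at most

$$C\int\min(1,r^3)\,r^{-2a}\min(1,\tau/r^2)\,d\mu=O(\tau\log(1/\tau)).$$

Thus $G_s(w_0)=bIs(1+hs)+o(s^2)$, and $(\partial_s^2-2h\partial_s)G_s(w_0)=0$ at $s=0$.

A linear functional that vanishes on the common kernel of three others is a combination of them. Hence there are numbers $\alpha_i$, depending only on $w_0$, such that for all $t$

$$(\partial_t^2-2h\partial_t)f_t(w_0)=\sum_{i=0}^2\alpha_i\,\partial_w^if_t(w_0). \tag{22}$$

**b. The width and the amplitude.** Put $E=(B''-2hB')/B$ and $N=\tau''+2(\varphi-h)\tau'$. Multiplying (22) by $(\tau+w_0)^2/f_t(w_0)$ shows that

$$S(w)=E\,(\tau+w)^2-aN\,(\tau+w)+a(a+1)\tau'^2 \tag{23}$$

is, at $w=w_0$, a polynomial in $\tau$ of degree at most 2. By (11) there are infinitely many distances. Interpolation at three of them shows that every coefficient of the quadratic $S$ is such a polynomial.

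Therefore $a(a+1)\tau'^2=S(-\tau)$ is a polynomial in $\tau$. Its degree is at most 2, since otherwise $\tau$ would blow up in finite time. Using $\tau\sim kt^2$ and $\tau(\infty)=\infty$, we find $\tau'^2=4k\tau+\lambda^2\tau^2$ with $\lambda\ge0$. Thus

$$\tau=kt^2\quad(\lambda=0),\qquad\text{or}\qquad\tau=W\sinh^2(\lambda t/2),\quad W=4k/\lambda^2.$$

At infinity, $\Lambda$ and $\Lambda'$ tend to 0, so $\varphi\to a\lambda$ and $E=\varphi'+\varphi^2-2h\varphi$ is bounded. Being a polynomial in $\tau$, $E$ is constant. Since $B(0+)=0$ and $B>0$, it follows that

$$B=b\,e^{ht}\,\frac{\sinh\omega t}{\omega},\qquad \omega\ge0,\qquad h+\omega=a\lambda,$$

with $B=bte^{ht}$ when $\omega=0$.

The coefficient of $w$ in (23) shows that $N$ is a polynomial in $\tau$. So is $\tau''=2k+\lambda^2\tau$. Hence $(\varphi-h)\tau'=\tau'\omega\coth\omega t$ is a polynomial in $\tau$, and its growth shows that its degree is at most 1.

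If $\lambda=0$, this forces $\omega=0$. Then $h=0$ and $B=bt$, and the Lemma gives $\mathbb R^n$.

If $\lambda>0$, then $\omega\coth\omega t=(c_0+c_1\cosh\lambda t)/\sinh\lambda t$. Comparing the imaginary periods and the poles, we see that $\omega>0$ and that $2\omega/\lambda$ and $\lambda/\omega$ are integers. So $j=2\omega/\lambda$ equals 1 or 2. Put $z=e^{-\lambda t}$ and $\xi=1-2d^2/W$. Then $p_t$ is a constant multiple of

$$(1-z^j)\,(1-2z\xi+z^2)^{-a}. \tag{24}$$

**c. Exclusion of $j=1$.** Since $1/F=\Phi(\tau)\to\mu(X)$, the total mass is finite. We normalize it to 1, and then $p_t$ equals (24).

The function $\int(1+uw)^{-a}d\nu=1/F$ is analytic in $z$ at 0, and hence in $u=4z/[W(1-z)^2]$ at 0. So the moments of $\nu$ grow at most geometrically, and $X$ is bounded. Thus $p_t=\sum_lz^l\Pi_l$ converges uniformly for small $z$, with $\Pi_0=1$. Equation (3) gives $\Pi_l\circ\Pi_{l'}=\delta_{ll'}\Pi_l$, so the $\Pi_l$ are kernels of orthogonal projections.

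If $j=1$, expansion of (24) gives

$$\Pi_1=2a\xi-1,\qquad \Pi_2=\frac{a+1}{2a}\,\Pi_1^2+\frac1a\,\Pi_1+\text{const},$$

where powers are taken pointwise. We multiply $\Pi_2$ by $\Pi_1$ and integrate over both variables. We have $\iint\Pi_1\Pi_2=\iint\Pi_1=0$, while $\iint\Pi_1^2=\Pi_1(x,x)=D$. Hence

$$\iint\Pi_1^3=-\frac{2D}{a+1}<0.$$

But $\Pi_1^3$ is positive semidefinite by Schur's product theorem. So $j=1$ is impossible.

**d. The sphere.** For $j=2$, the projection $\Pi_1=(D+1)\xi$ has trace $D+1$. Hence $D=n$ is an integer.

As in [8], we embed $X$ by this first eigenspace. An orthonormal basis gives a map $\iota:X\to S^n$ with $\xi(x,y)=\langle\iota(x),\iota(y)\rangle$. Then $|\iota(x)-\iota(y)|^2=4d(x,y)^2/W$, so $\iota$ is a similarity.

Now (24) is the Poisson kernel, and the $\Pi_l$ are the zonal harmonics. For $l\ge1$, the relation $\iint\Pi_l=0$ says that $\mu$ annihilates all spherical harmonics of degree $l$. So $\mu$ is the uniform measure, and by completeness $X$ is the whole sphere.

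**Proof of (b).** Let $r_n\to\infty$. By (18) we can choose $T_n$ with $\tau(T_n)\sim r_n^2$. Divide distances by $r_n$, masses by $V(r_n)$ and times by $T_n$. By Theorem 2 and the hypothesis, for each $t$ the rescaled kernel differs from $k_t=(c_D/D)\,t\,(t^2+d^2)^{-a}$ by a uniform $o(1)$.

The uniform mass law bounds the covering numbers of the rescaled balls. By Gromov's compactness theorem [16], applied to a net of fixed mesh in $X$, a subsequence converges in the pointed measured Gromov–Hausdorff sense. The limit is a medium that satisfies (1) at all points and radii.

In the second equation of (3), replacing the kernels by $k_t$ and $k_s$ costs $o(1)$, exactly as in (19). The integral outside radius $L$ tends to 0 uniformly as $L\to\infty$. So the equation holds for $k_t$ on the limit, and the Lemma applies. ∎

## 4. Comparison of theory with the observations

We analyse no new data. The index in section 3 describes a density with respect to $\mu$, whereas Pavlos et al. [1] fitted histograms of scalar increments. The comparison is simplest in two cases. For a scalar state with $D=1$, Theorem 2 permits only $q=2$. For the Cauchy kernel in $\mathbb R^n$, each coordinate increment again has $q=2$, whatever the value of $n$.

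Three magnetohydrodynamic values in [1] are close to this number. They are $2.05\pm0.04$ for the magnetospheric field $B_z$, $1.98\pm0.06$ for the flow $V_x$, and $2.02\pm0.04$ for the magnetic cloud.

Other values are far from it, for example $1.26\pm0.10$ for heart rate, $1.53\pm0.04$ for sunspots and $2.49\pm0.05$ for magnetospheric protons. Such indices cannot be attractors of a reversible kinetics with $D=1$.

The fits in [1] use a single lag and pool all starting points, so the comparison is only indicative. A sharper test would vary the lag, since by (18) the width must grow linearly, up to a slowly varying factor.

## 5. Summary and Discussion

In this study we replaced the matching of Lévy and Tsallis tails by a criterion for convergence of the whole propagator. The formula $q=(3+\gamma)/(1+\gamma)$ of [1] survives with the mass dimension $D$ in place of the Lévy index. The Lévy index itself is forced to be 1. The results are collected in Table 1.

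The theorems concern reversible, time-homogeneous Markov kinetics. They do not cover memory or nonlinear Fokker–Planck equations. Outside this class q-Gaussian processes exist for other indices, as in Hahn, Jiang and Umarov [17]. The kinetics built for the converse in Theorem 2 proves existence, but it need not respect the small-scale geometry of the medium. We make no claim about the third index $q_{sen}$.

| Tsallis form of the propagator | Index | Medium |
|---|---|---|
| Up to constant factors [6, 7] | $q=1+2/(D+\gamma)$ | $D$-dimensional sets |
| Exact from one source of zero mass (Theorem 1) | $q=(3+D)/(1+D)$ | Local dimension $D$ |
| Attractor from one source (Theorem 2) | $q=(3+D)/(1+D)$ | Regularly varying mass |
| Attractor from all sources (Theorem 3b) | $q=(3+n)/(1+n)$ | Asymptotic cones $\mathbb R^n$ |
| Exact from all sources, no atoms (Theorem 3a) | $q=(3+n)/(1+n)$ | $\mathbb R^n$ or $S^n$ |

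TABLE 1: Indices and media compatible with Tsallis statistics for reversible kinetics.

## References

[1] G.P. Pavlos, M.N. Xenakis, L.P. Karakatsanis, A.C. Iliopoulos, A.E.G. Pavlos, D.V. Sarafopoulos, Universality of Tsallis non-extensive statistics and fractal dynamics for complex systems, arXiv preprint (2012).

[2] C. Tsallis, J. Stat. Phys. 52 (1988) 479.

[3] D. Prato, C. Tsallis, Phys. Rev. E 60 (1999) 2398.

[4] E. Megías, A.K. Golmankhaneh, A. Deppman, Dynamics in fractal spaces, arXiv:2309.13627.

[5] O. Sotolongo-Costa, J. Weberszpil, M.E. Mora-Ramos, arXiv:2606.15750.

[6] Z.-Q. Chen, T. Kumagai, Stochastic Process. Appl. 108 (2003) 27.

[7] A. Grigor'yan, T. Kumagai, On the dichotomy in the heat kernel two sided estimates, Proc. Sympos. Pure Math. 77 (2008) 199.

[8] G. Carron, D. Tewodrose, A rigidity result for metric measure spaces with Euclidean heat kernel, arXiv:1912.10759.

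[9] M. Gordina, J. Wang, Rigidity of the subelliptic heat kernel on SU(2), arXiv:2407.12183.

[10] N. Demni, Ultraspherical type generating functions for orthogonal polynomials, arXiv:0812.3666.

[11] V.E. Tarasov, Fractional Fokker–Planck equation for fractal media, arXiv:nlin/0602029.

[12] B. Muckenhoupt, E.M. Stein, Trans. Amer. Math. Soc. 118 (1965) 17.

[13] D.V. Widder, The Laplace Transform, Princeton (1941), Chapter VI.

[14] A.S. Kechris, Classical Descriptive Set Theory, Springer (1995), Theorem 17.41.

[15] I.J. Schoenberg, Trans. Amer. Math. Soc. 44 (1938) 522.

[16] M. Gromov, Metric Structures for Riemannian and Non-Riemannian Spaces, Birkhäuser (1999).

[17] M.G. Hahn, X. Jiang, S. Umarov, On q-Gaussians and exchangeability, arXiv:0911.1176.
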